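# A short proof of Brenier's theorem in the sub-Lorentzian Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borza, Klingenberg and Wood proved a Brenier theorem for the cost $\tau^p/p$, $0<p<1$, where $\tau$ is the time separation of the sub-Lorentzian Heisenberg group. We prove it directly from the definitions. One application of the Cauchy–Schwarz inequality exhibits $\tau^2$ as a minimum of quadratic polynomials. Differentiating one of these polynomials inverts the exponential map, and a first variation of the dual problem finishes the proof. No control theory, causality theory or prior result on optimal transport is used.

## 1. The theorem

Let $\mathbb H=\mathbb R^3$, with identity $e=0$ and product
$$(x,y,z)(x',y',z')=\bigl(x+x',\,y+y',\,z+z'+\tfrac12(xy'-x'y)\bigr).$$
The fields $X=\partial_x-\frac y2\partial_z$, $Y=\partial_y+\frac x2\partial_z$ and $Z=\partial_z$ are left-invariant. A Lipschitz curve $\gamma:[0,1]\to\mathbb H$ is (future-directed) *causal* if $\dot\gamma=u_1X+u_2Y$ with $u_1\ge|u_2|$ a.e. Its length is $\int_0^1\sqrt{u_1^2-u_2^2}\,dt$. The *time separation* $\tau(q,r)$ is the supremum of the lengths of causal curves from $q$ to $r$, and is $0$ if there are none.

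Write $h_X,h_Y,h_Z$ for the values of a covector on $X,Y,Z$. Hamilton's equations for $H=\frac12(h_Y^2-h_X^2)$ are
$$\dot\gamma=-h_XX+h_YY,\qquad \dot h_X=-h_Yh_Z,\qquad \dot h_Y=-h_Xh_Z,\qquad \dot h_Z=0. \tag{1}$$
For the solution starting at $\lambda\in T_q^*\mathbb H$, put $\exp_q\lambda=\gamma(1)$. Both $\tau$ and $\exp$ are left-invariant. A covector $\lambda$ is *timelike* if $|h_X|>|h_Y|$, and then we put
$$N(\lambda)=\sqrt{h_X^2-h_Y^2}=\sqrt{2|H(\lambda)|}.$$
Let $C_q=\{\lambda\in T_q^*\mathbb H: h_X<-|h_Y|\}$.

Fix $p\in(0,1)$ and put $c=\tau^p/p$. A pair of non-empty sets $(A_1,A_2)$ is *admissible* if $A_1$ is open and $\tau>0$ on $A_1\times A_2$. A function $\varphi:A_1\to\mathbb R$ is *$c$-concave* relative to this pair if
$$\varphi(q)=\inf_{r\in A_2}\bigl(\psi(r)-c(q,r)\bigr) \tag{2}$$
for some $\psi:A_2\to\mathbb R\cup\{+\infty\}$. Its transform is $\varphi^c(r)=\sup_{q\in A_1}(\varphi(q)+c(q,r))$, for $r\in\mathbb H$. Wherever $D_q\varphi$ exists and is timelike, define
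$$T_\varphi(q)=G(q,D_q\varphi),\qquad\text{where}\quad G(q,\ell)=\exp_q\Bigl(-\ell\big/N(\ell)^{\frac{p-2}{p-1}}\Bigr). \tag{3}$$
The map $G$ is continuous on the set of timelike covectors.

Let $\mu,\nu$ be Borel probability measures on $\mathbb H$.

- A *forward optimal map* maximises $\int c(q,T(q))\,d\mu$ among the maps with $T_\#\mu=\nu$ and $\tau(q,T(q))>0$ $\mu$-a.e.
- A *backward optimal map* maximises $\int c(S(r),r)\,d\nu$ among the maps with $S_\#\nu=\mu$ and $\tau(S(r),r)>0$ $\nu$-a.e.
- $W$ is the supremum of $\int c\,d\pi$ over all couplings $\pi$ of $\mu$ and $\nu$. A coupling attaining it is *optimal*.
- A $c$-concave $\varphi$ with $\mu(A_1)=1$ is a *Kantorovich potential* if $J(\varphi):=\int\varphi^c\,d\nu-\int\varphi\,d\mu$ equals $W$.

**Theorem 1** (Borza–Klingenberg–Wood [BKW, Theorem 1]).

**(i)** *Let $\mu,\nu$ have compact supports, with $\tau>0$ on $\operatorname{supp}\mu\times\operatorname{supp}\nu$ and $\mu\ll\mathcal L^3$. There is a $\mu$-a.e. unique forward optimal map $T$, and $(\mathrm{Id},T)_\#\mu$ is the only optimal coupling. Moreover, $T=T_\varphi$ $\mu$-a.e. for some $\varphi$ that is $c$-concave relative to an admissible pair with*
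$$\operatorname{supp}\mu\subset A_1,\qquad \nu(A_2)=1,\qquad A_2\text{ bounded}.$$
*A function $\varphi$ of this class satisfies $T=T_\varphi$ $\mu$-a.e. if and only if it is a Kantorovich potential.*

**(ii)** *Let $\varphi$ be $c$-concave relative to any admissible pair, and let $\mu$ be any probability measure such that $T_\varphi$ is defined $\mu$-a.e. Then $T_\varphi$ is a forward optimal map from $\mu$ to $\nu=(T_\varphi)_\#\mu$, and $\varphi$ is a Kantorovich potential.*

**(iii)** *If in (i) also $\nu\ll\mathcal L^3$, there is a $\nu$-a.e. unique backward optimal map $S$. It satisfies $S\circ T=\mathrm{Id}$ $\mu$-a.e. and $T\circ S=\mathrm{Id}$ $\nu$-a.e.*

This wording makes explicit three points that the statement printed in [BKW] needs.

1. The normalising factor is printed there as $\sqrt{2H}$. Since $H<0$ on timelike covectors, it must be read as $\sqrt{2|H|}$.
2. Part (i) is printed for "any" $\varphi$ of the stated class. But for $r_0\in A_2$, the function $\varphi=-c(\cdot,r_0)$ belongs to that class and has $T_\varphi\equiv r_0$, by (7) below. We identify exactly the functions for which the formula holds. For the same reason, the target in (ii) must be $(T_\varphi)_\#\mu$, as it is in [BKW, §3.2].
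3. Part (ii) presupposes that formula (3) makes sense. If $A_2$ is bounded, this is automatic wherever $\varphi$ is differentiable (Lemma 3). For unbounded $A_2$ it can fail (Remark 5).

## 2. Previous proofs and what is new

Grochowski [Gr1, Gr2] computed the extremals and the reachable sets of $\mathbb H$. Sachkov and Sachkova [SS] inverted the exponential map, proved that the extremals maximise length, and obtained an analytic formula for $\tau$. They use Pontryagin's maximum principle, a Lagrangian field of extremals, and an approximation argument for curves with lightlike pieces. Borza, Rigoni and Zoghlami [BRZ] later reproved the description of the maximisers by applying direct methods to a planar isoperimetric problem.

The only proof of Theorem 1 that I know is the one in [BKW]. In addition to the results of [SS], it uses:

- the differential of the end-point map and a Lagrange multiplier rule;
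- a proof that $\mathbb H$ is a globally hyperbolic Lorentzian length space;
- the existence, cyclical monotonicity and duality theorems of Cavalletti and Mondino [CM];
- semiconcavity of the potentials.

The work [BRZ] offers a substitute for the optimality results of [SS], but not for these four steps.

**What is new is the proof, which uses none of these ingredients.** The geometry reduces to the one-line inequality (5), which treats all causal curves at once, and to a direct check of its equality case. Apart from calculus and basic integration theory, we use only the Arzelà–Ascoli theorem and Rademacher's theorem that locally Lipschitz functions on open subsets of $\mathbb R^3$ are differentiable a.e. We also prove (ii) when the infimum in (2) is not attained. The argument in [BKW] defines the map only at points with a non-empty $c$-subdifferential.

Several ideas are borrowed, although everything is proved below.

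- Formula (4) is the Lorentzian analogue of the expression of the squared Carnot–Carathéodory distance as a supremum involving $\theta\cot\theta$; see Beals–Gaveau–Greiner [BGG] and Li [Li]. Evaluating the minimum recovers the formula of [SS].
- Equations (6) are the inversion of $\exp$ from [SS], written in null coordinates. In these coordinates the planar variational problem also arises in last passage percolation [BGH].
- Obtaining the map from the first variation of the dual problem is Gangbo's method [Ga].
- The perturbation in Lemma 3(c) is a standard device from the theory of viscosity solutions [CIL].

## 3. The time separation

Let $f(\theta)=\theta\coth\theta$. All formulas are extended by continuity to $\theta=0$. The function $f$ is smooth, $f(\theta)>|\theta|$, and $f(\theta)-|\theta|\to0$ as $|\theta|\to\infty$. Also
$$f'(\theta)=\frac{\sinh\theta\cosh\theta-\theta}{\sinh^2\theta},\qquad f''(\theta)=\frac{2(f(\theta)-1)}{\sinh^2\theta}>0,$$
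with $f''(0)=2/3$. Hence $f'$ is a diffeomorphism of $\mathbb R$ onto $(-1,1)$. Put
$$\Omega=\bigl\{x>\sqrt{y^2+4|z|}\bigr\},\qquad F_\theta(x,y,z)=(x^2-y^2)f(\theta)-4\theta z .$$

**Proposition 2.** *We have $\tau(e,g)>0$ if and only if $g\in\Omega$, and in that case*
$$\tau(e,g)^2=\min_{\theta\in\mathbb R}F_\theta(g). \tag{4}$$
*The function $\tau$ is smooth on the open set $\{\tau>0\}$, and $\exp_q$ maps $C_q$ onto $\{r:\tau(q,r)>0\}$. If $\lambda\in C_q$ and $r=\exp_q\lambda$, then*
$$\tau(q,r)=N(\lambda),\qquad D_q\bigl(\tfrac12\tau(\cdot,r)^2\bigr)=\lambda .$$

*Proof.* By left-invariance we may take $q=e$. Along a causal curve from $e$ to $g=(x,y,z)$, use the null coordinates $a(t)=x(t)+y(t)$ and $b(t)=x(t)-y(t)$. They are non-decreasing and run from $0$ to $A=x+y$ and $B=x-y$. The length $L$ and the final height $z$ are
$$L=\int_0^1\sqrt{\dot a\dot b}\,dt,\qquad 4z=\int_0^1(b\dot a-a\dot b)\,dt=AB-2\int_0^1a\dot b\,dt .$$

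*Step 1: the inequality.* Suppose $L>0$, so that $A,B>0$. For $\theta\neq0$ let $k=(e^{2\theta}-1)/A$. The weight $1+ka$ lies between $1$ and $e^{2\theta}$, so it is positive. By Cauchy–Schwarz,
$$L^2\le\int_0^1\frac{\dot a\,dt}{1+ka}\int_0^1(1+ka)\,\dot b\,dt=\frac{2\theta}{k}\Bigl(B+k\Bigl(\frac{AB}2-2z\Bigr)\Bigr)=F_\theta(g). \tag{5}$$
The last equality uses $2\theta/(e^{2\theta}-1)=f(\theta)-\theta$. By continuity, $L^2\le F_0(g)$ as well.

If $4|z|\ge AB$, then taking $\theta$ with the sign of $z$ and letting $|\theta|\to\infty$ gives $L^2\le AB\,(f(\theta)-|\theta|)\to0$, a contradiction. So $\tau(e,g)>0$ implies that $g\in\Omega$ and that $\tau(e,g)^2\le F_\theta(g)$ for all $\theta$.

*Step 2: equality.* Describe $\lambda\in C_e$ by the coordinates
$$\alpha=h_Y-h_X>0,\qquad \beta=-h_X-h_Y>0,\qquad \theta=h_Z/2\in\mathbb R .$$
Equations (1) give $\dot a=\alpha e^{2\theta t}$ and $\dot b=\beta e^{-2\theta t}$. This curve is causal and has length $\sqrt{\alpha\beta}=N(\lambda)$. Its endpoint $g=\exp_e\lambda$ is given by
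$$A=\alpha\frac{e^{2\theta}-1}{2\theta},\qquad B=\beta\frac{1-e^{-2\theta}}{2\theta},$$
$$4z=\alpha\beta\int_0^1\frac{\cosh 2\theta t-1}{\theta}\,dt=\alpha\beta\,\frac{\sinh\theta\cosh\theta-\theta}{\theta^2}.$$
Since $AB=\alpha\beta\sinh^2\theta/\theta^2$, these equations are equivalent to
$$f'(\theta)=\frac{4z}{AB},\qquad \alpha=(f(\theta)-\theta)A,\qquad \beta=(f(\theta)+\theta)B. \tag{6}$$
Now $\Omega=\{A>0,\ B>0,\ 4|z|<AB\}$. So (6) shows that $\exp_e:C_e\to\Omega$ is a bijection with smooth inverse. Furthermore,
$$F_\theta(g)=AB\bigl(f(\theta)-\theta f'(\theta)\bigr)=AB\,\frac{\theta^2}{\sinh^2\theta}=\alpha\beta .$$
Thus the curve attains the bound of Step 1. This proves (4), and shows that $\tau(e,g)=N(\exp_e^{-1}g)$ is positive and smooth on $\Omega$.

*Step 3: the differential.* Keep $\lambda$, $\theta$ and $g$ as in Step 2. By (4), the smooth function $q\mapsto F_\theta(q^{-1}g)-\tau(q,g)^2$ is non-negative near $e$ and vanishes at $e$. Its differential at $e$ is therefore zero. For $q=(\xi,\eta,\zeta)$ we have
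$$q^{-1}g=\bigl(x-\xi,\ y-\eta,\ z-\zeta+\tfrac12(x\eta-y\xi)\bigr).$$
Differentiating the polynomial $\frac12F_\theta(q^{-1}g)$ at $q=e$ and using (6), we obtain
$$D_e\bigl(\tfrac12\tau(\cdot,g)^2\bigr)=\bigl(\theta y-xf(\theta),\ yf(\theta)-\theta x,\ 2\theta\bigr)=\Bigl(-\frac{\alpha+\beta}2,\ \frac{\alpha-\beta}2,\ 2\theta\Bigr)=\lambda.\qquad\square$$

We record two consequences. First, $c$ is lower semicontinuous on $\mathbb H\times\mathbb H$, because it is non-negative and is continuous on the open set where it is positive.

Second, suppose $\tau(q,r)>0$ and write $r=\exp_q\lambda$ with $\lambda\in C_q$. By the chain rule, $\ell:=-D_qc(\cdot,r)$ equals $-\tau(q,r)^{p-2}\lambda$. Hence
$$-\ell\in C_q,\qquad N(\ell)=\tau(q,r)^{p-1},\qquad G(q,\ell)=r. \tag{7}$$

## 4. The map of a $c$-concave function

Let $\varphi$ be given by (2), for an admissible pair. Call $r\in\mathbb H$ a *partner* of $q\in A_1$ if $\varphi+c(\cdot,r)$ attains its maximum over $A_1$ at $q$. Equivalently, $\varphi^c(r)-\varphi(q)=c(q,r)$. Any $r$ attaining the infimum in (2) is a partner of $q$.

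**Lemma 3.**

(a) *If $A_2$ is bounded, then $\varphi$ is locally Lipschitz, with local constants independent of $\psi$.*

(b) *If $D_q\varphi$ exists and $r\in A_2$ is a partner of $q$, then $T_\varphi(q)$ is defined and equals $r$.*

(c) *If $D_q\varphi$ exists and is timelike, then $T_\varphi(q)$ is a partner of $q$ and $\tau(q,T_\varphi(q))>0$. If $A_2$ is bounded, then $D_q\varphi$ is timelike whenever it exists.*

*Proof.* (a) For $r\in\overline{A_2}$, the open set $\{q^{-1}r:q\in A_1\}$ lies in $\overline\Omega$, hence in the interior of $\overline\Omega$, which is $\Omega$. So $\tau$ and $c$ are smooth near the compact set $Q\times\overline{A_2}$, for each closed Euclidean ball $Q\subset A_1$. The functions $c(\cdot,r)$, $r\in A_2$, therefore share a Lipschitz constant on $Q$. The finite infimum (2) inherits it.

(b) At the maximum point $q$ we have $D_q\varphi=-D_qc(\cdot,r)$. Apply (7).

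(c) Let $\ell=D_q\varphi$ and $\varepsilon>0$. Choose a closed ball $Q\subset A_1$ with centre $q$ and radius $\delta\in(0,\varepsilon)$ on which
$$\varphi(q')\ge\varphi(q)+\ell(q'-q)-\varepsilon\delta .$$
Choose $r_\varepsilon\in A_2$ such that $u=\psi(r_\varepsilon)-c(\cdot,r_\varepsilon)$ satisfies $u(q)<\varphi(q)+\varepsilon\delta$. Since $u\ge\varphi$, the smooth function
$$q'\mapsto u(q')-\ell(q'-q)+2\varepsilon|q'-q|^2/\delta$$
is at least $\varphi(q)+\varepsilon\delta$ on $\partial Q$, and is smaller than this at $q$. So it has an interior minimum point $q_\varepsilon$. There the covector $\ell_\varepsilon=D_{q_\varepsilon}u$ satisfies $|\ell_\varepsilon-\ell|\le4\varepsilon$. Thus $(q_\varepsilon,\ell_\varepsilon)\to(q,\ell)$ as $\varepsilon\to0$, and by (7),
$$-\ell_\varepsilon\in C_{q_\varepsilon},\qquad N(\ell_\varepsilon)=\tau(q_\varepsilon,r_\varepsilon)^{p-1},\qquad r_\varepsilon=G(q_\varepsilon,\ell_\varepsilon).$$

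If $A_2$ is bounded, then $\tau(q_\varepsilon,r_\varepsilon)$ stays bounded, by the proof of (a). So $N(\ell_\varepsilon)$ stays away from $0$, and $\ell$ is timelike.

Whenever $\ell$ is timelike, passing to the limit gives $-\ell\in C_q$ and $r_\varepsilon\to r:=T_\varphi(q)$. Proposition 2 then gives $\tau(q,r)>0$. For every $q'\in A_1$,
$$\varphi(q')+c(q',r_\varepsilon)\le\psi(r_\varepsilon)<\varphi(q)+c(q,r_\varepsilon)+\varepsilon^2 .$$
Let $\varepsilon\to0$. Since $c$ is lower semicontinuous everywhere and continuous at $(q,r)$, we get $\varphi(q')+c(q',r)\le\varphi(q)+c(q,r)$. $\square$

## 5. Proof of Theorem 1

Let $\varphi$ be $c$-concave relative to an admissible pair, with $\mu(A_1)=1$. The functions $-\varphi$ and $\varphi^c$ are lower semicontinuous, and they are bounded below because $c\ge0$. So $J(\varphi)\in(-\infty,+\infty]$ is well defined. Integrating $c(q,r)\le\varphi^c(r)-\varphi(q)$ gives
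$$\int c\,d\pi\le J(\varphi)\qquad\text{for every coupling $\pi$ of $\mu$ and $\nu$.} \tag{8}$$
Equality holds if $r$ is a partner of $q$ for $\pi$-a.e. $(q,r)$. When $J(\varphi)<\infty$, it holds only in that case.

### Proof of (ii)

The map $T_\varphi$ is measurable, since the partial derivatives of $\varphi$ are $\mu$-a.e. limits of Borel difference quotients. By Lemma 3(c), $\tau(q,T_\varphi(q))>0$ $\mu$-a.e., and the coupling $(\mathrm{Id},T_\varphi)_\#\mu$ gives equality in (8). So this coupling is optimal and $J(\varphi)=W$. Every competing map also induces a coupling, so $T_\varphi$ is a forward optimal map. $\square$

### Proof of (i)

Let $K=\operatorname{supp}\nu$ and $U=\{q:\tau(q,r)>0\text{ for all }r\in K\}$. The set $U$ contains $\operatorname{supp}\mu$, and it is open because $K$ is compact. So $(U,K)$ is admissible. For $\psi:K\to\mathbb R\cup\{+\infty\}$ bounded below and $\nu$-integrable, put
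$$\psi_*(q)=\inf_{r\in K}\bigl(\psi(r)-c(q,r)\bigr)\quad(q\in U),\qquad I(\psi)=\int\psi\,d\nu-\int\psi_*\,d\mu .$$
Then $I\ge0$ and $I(0)<\infty$. Adding a constant to $\psi$ does not change $I(\psi)$.

*Step 1: $I$ has a lower semicontinuous minimiser.* Take a minimising sequence with $\inf\psi_n=0$. Then $-\max_Kc(q,\cdot)\le(\psi_n)_*(q)\le0$. By Lemma 3(a) and Arzelà–Ascoli, we may assume that $(\psi_n)_*$ converges pointwise on $U$ to a continuous function $\chi$. Define
$$\psi(r)=\sup_{q\in U}\bigl(\chi(q)+c(q,r)\bigr)\qquad(r\in K).$$
This function is lower semicontinuous and bounded below, and $\psi_*\ge\chi$. Also $\psi\le\liminf\psi_n$, because $\psi_n(r)\ge(\psi_n)_*(q)+c(q,r)$ for every $q\in U$. Apply Fatou's lemma to the non-negative functions $\psi_n$ and $-(\psi_n)_*$. It shows that $\psi$ is integrable and that $I(\psi)\le\lim I(\psi_n)$.

*Step 2: existence.* Put $\varphi=\psi_*$ and $T=T_\varphi$. By Lemma 3(a) and Rademacher's theorem, $\varphi$ is differentiable at $\mu$-a.e. $q$. Fix such a $q$. The lower semicontinuous function $\psi-c(q,\cdot)$ attains its minimum on $K$. By Lemma 3(b), its only minimiser is $T(q)$.

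Let $h\in C(K)$ and $t\in\mathbb R$, and let $r_t$ minimise $\psi+th-c(q,\cdot)$ on $K$. Then
$$t\,h(r_t)\le(\psi+th)_*(q)-\psi_*(q)\le t\,h(T(q)).$$
As $t\to0$, we have $\psi(r_t)-c(q,r_t)\to\psi_*(q)$. So every limit point of $r_t$ minimises $\psi-c(q,\cdot)$, and hence $r_t\to T(q)$. Therefore $t\mapsto(\psi+th)_*(q)$ has derivative $h(T(q))$ at $0$, with difference quotients bounded by $\max|h|$. By minimality of $\psi$ and dominated convergence,
$$0=\frac{d}{dt}\Big|_{t=0}I(\psi+th)=\int h\,d\nu-\int h\circ T\,d\mu .$$
Thus $T_\#\mu=\nu$. By (ii) and its proof, $T$ is a forward optimal map, $(\mathrm{Id},T)_\#\mu$ is an optimal coupling, and $\varphi$ is a Kantorovich potential. Since $\varphi^c\le\psi$ on $K$, we also have $W\le I(\psi)<\infty$.

*Step 3: uniqueness.* Now let $\varphi$ be any Kantorovich potential of the class in (i), and let $\pi$ be any optimal coupling. Equality holds in (8). So for $\pi$-a.e. $(q,r)$, the point $r$ lies in $A_2$ and is a partner of $q$. Also $D_q\varphi$ exists $\mu$-a.e., by Lemma 3(a) and Rademacher's theorem. Lemma 3(b) gives $r=T_\varphi(q)$ $\pi$-a.e., that is,
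$$\pi=(\mathrm{Id},T_\varphi)_\#\mu .$$
Hence the optimal coupling is unique, and $T_\varphi=T$ $\mu$-a.e. Any forward optimal map has the same cost as $T$, so it induces this coupling and equals $T$ $\mu$-a.e.

Conversely, if a function $\varphi$ of the class satisfies $T_\varphi=T$ $\mu$-a.e., then it is a Kantorovich potential by (ii). $\square$

### Proof of (iii)

The involution $\sigma(x,y,z)=(-x,-y,z)$ preserves $\mathcal L^3$ and sends $X,Y$ to $-X,-Y$. If $\gamma$ is causal, then $t\mapsto\sigma(\gamma(1-t))$ is causal and has the same length. Hence $\tau(\sigma r,\sigma q)=\tau(q,r)$.

The map $(q,r)\mapsto(\sigma r,\sigma q)$ therefore turns the backward problem from $\nu$ to $\mu$ into the forward problem from $\sigma_\#\nu$ to $\sigma_\#\mu$, both for maps and for couplings. By (i), there is a unique backward optimal map $S$, and $(S,\mathrm{Id})_\#\nu$ is an optimal coupling of $\mu$ and $\nu$. By uniqueness of the optimal coupling,
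$$(\mathrm{Id},T)_\#\mu=(S,\mathrm{Id})_\#\nu .$$
Almost every pair $(q,r)$ for this measure satisfies both $r=T(q)$ and $q=S(r)$. So $S(T(q))=q$ $\mu$-a.e. and $T(S(r))=r$ $\nu$-a.e. $\square$

## 6. Two remarks on the hypotheses

**Remark 4.** In (i), compactness of $\operatorname{supp}\mu$ was used only to ensure that $\inf I<\infty$. It can be replaced by the integrability condition under which optimal plans are obtained in [BKW, §3.1]: $c(q,r)\le v(q)+w(r)$ on the product of the supports, for real-valued $v\in L^1(\mu)$ and $w\in L^1(\nu)$. Indeed, $w$ is then bounded below on $K$, and $I(w)\le\int v\,d\mu+\int w\,d\nu$.

**Remark 5.** For unbounded $A_2$, formula (3) can be undefined even when $\varphi$ is smooth. Let $A_1$ be an open Euclidean ball and $A_2=\{r_t=(t,0,0):t\ge t_0\}$, with $t_0$ large. Uniformly in $q\in A_1$,
$$q^{-1}r_t=(t+O(1),\,O(1),\,O(t)).$$
By (6), $\theta=O(1/t)$ and $\alpha,\beta\sim t$, so $D_qc(\cdot,r_t)=O(t^{p-1})\to0$. The choice $\psi(r)=\sup_{A_1}c(\cdot,r)$ in (2) then gives $\varphi\equiv0$, for which (3) reads $0/0$. Part (ii) covers every case in which the map is defined $\mu$-a.e.
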